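\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\ee}{{\mathrm e}}
\renewcommand{\a}{{\alpha}}
\newcommand{\ep}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{Algorithm}{Algorithm}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal discretization of a reflected L\'evy process]{Optimal discretization\\ of a two-sided reflected L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A L\'evy process is evaluated at $n$ times, each of which may depend on the values already seen, in order to recover its two-sided reflection, the regulators, or its supremum at a fixed time. We find the order of the smallest possible error. For jumps of both signs with a regular density, the minimal mean error (truncated at~1) is of exact order $b_{1/n}/n$, where $b_t$ is the scale of fluctuations over time~$t$. This gives $n^{-3/2}$ for jump diffusions and $n^{-1-1/\a}$ for stable and tempered stable processes. The error is $O(1/n)$ for every L\'evy process, which cannot be improved, and it decays faster than any power when the jumps are one-sided. For stable-like processes we also find the minimal probability of an error exceeding $\ep$, uniformly in $n$ and $\ep$. In particular, accuracy $\ep$ at a fixed high confidence level takes of order $(\log 1/\ep)^{(2\a+1)/(\a+1)}$ evaluations. All upper bounds are attained by one bisection algorithm which does not use the law of the process.
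\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a non-monotone L\'evy process and let
\begin{equation}\label{eq:reflection}
Y_t=Y_0+X_t+L_t-U_t,\qquad t\geq 0,
\end{equation}
be its reflection in $[0,1]$, started from a fixed $Y_0$. Thus $L$ and $U$ are the minimal non-decreasing processes keeping $Y$ in this interval. In a queue with a finite buffer, $Y$ is the content and $U$ is the lost work. Throughout, $F$ stands for any one of
\[Y_1,\qquad L_1,\qquad U_1,\qquad \overline X_1=\sup_{t\leq 1}X_t,\]
the last being the quantity behind one-sided reflection. Other buffer sizes and time horizons reduce to these by scaling.

The standard approximation of $F$ uses the grid values $X_{i/n}$. Asmussen and Ivanovs~\cite{AI}, building on~\cite{agp,ivanovs}, found the limit law of its error. The error is of order $a_{1/n}$ when $X_t/a_t$ has a non-trivial weak limit as $t\downarrow 0$, so that it is of order $n^{-1/2}$ in the presence of a Brownian component. For the supremum, moments of the error are studied in~\cite{BI}, and in the self-similar case the best estimators based on the same grid have the same rate~\cite{IP}.

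This paper asks how small the error can be made if the $n$ times are chosen freely. A \emph{scheme} evaluates $X$ at times $t_1,t_2,\ldots\in[0,1]$, stops, and returns a number $\widehat F$. Each time, the decision to stop, and the output are measurable functions of the values seen so far and of an independent random variable. Our quantities of interest are the minimal errors
\begin{equation}\label{eq:minimal}
e_n=\inf\e\bigl(1\wedge|F-\widehat F|\bigr),\qquad p_n(\ep)=\inf\p\bigl(|F-\widehat F|>\ep\bigr),
\end{equation}
where the infima run over all schemes using at most $n$ evaluations on average. The truncation at 1 is immaterial for $Y_1$, and in the other cases it spares us moment assumptions.

For the extrema of Brownian motion this question has a long history. Fixed times cannot beat $n^{-1/2}$, see Ritter~\cite{ritter}. Sequentially chosen times beat every power of $n$, see Calvin, Hefter and Herzwurm~\cite{CHH}, and Grill, Valko and Munos~\cite{GVM} reach accuracy $\ep$ with $O(\log^2 1/\ep)$ evaluations. A lower bound is given in~\cite{calvin}, and the simple random walk is treated in~\cite{odlyzko}. Much less is known when there are jumps. Figueroa-L\'opez and Tankov~\cite{FT} give a bisection method with controlled bias for barrier crossing, and Wu and Starr~\cite{WS} study numerically the search for the minimum of a Cauchy path. We know of no earlier determination of the order of~\eqref{eq:minimal} for a process with jumps. The stick-breaking method of~\cite{GMU} converges geometrically, but it samples from the law of the supremum and does not evaluate a given path.

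It turns out that jumps of both signs change the answer completely. The obstacle is a \emph{spike}: a jump up followed, within time of order $1/n$, by a jump down which cancels it up to an ordinary fluctuation. Such pairs of jumps also govern the exit probabilities of short L\'evy bridges in~\cite{FT}. For an $\a$-stable process a macroscopic spike occurs somewhere with probability of order $n\cdot n^{-2}\cdot n^{-1/\a}$. It may change $F$ substantially, and yet the increment across it looks typical. If the two jumps cancel less well, then they leave a trace which can be followed by bisection. This suggests that $e_n$ is of order $n^{-1-1/\a}$. Moreover, the same danger is present near an extremum at each of the $\Lambda\approx\log 1/\ep$ scales between $1$ and~$\ep$. With $n/\Lambda$ evaluations per scale, one expects $p_n(\ep)$ to be of order $\Lambda(n/\Lambda)^{-1-1/\a}$. We prove both statements, the first in much greater generality.

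Notationally, $c$ and $C$ are positive constants which may change from line to line. They may depend on the law of $X$ and on $Y_0$, but not on $n$, $\ep$ or the scale under consideration. We write $f\asymp g$ if $cg\leq f\leq Cg$.

\section{The main results}\label{sec:main}
Let $(\gamma,\sigma^2,\Pi)$ be the L\'evy triplet of $X$. For $x,t>0$ put
\begin{align*}
K(x)&=\frac{\sigma^2}{x^2}+\int\Bigl(1\wedge\frac{y^2}{x^2}\Bigr)\Pi(\D y),&
\gamma(x)&=\gamma+\int y\bigl(\ind{|y|\leq x}-\ind{|y|\leq 1}\bigr)\Pi(\D y),\\
H(x)&=K(x)+|\gamma(x)|/x,& b_t&=\inf\{x>0:K(x)\leq 1/t\}.
\end{align*}
Here $H$ is Pruitt's function~\cite{pruitt}, and $b_t$ is the size of the fluctuations of $X_t$ about its centre. Let $\beta\in[0,2]$ be the infimum of those $r>0$ for which $K(x)=O(x^{-r})$ as $x\downarrow 0$. It equals 2 if $\sigma>0$, and it is the Blumenthal--Getoor index otherwise.

We use three assumptions. The first is that $\Pi$ has a density $\pi$ with
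\begin{equation}\label{eq:D}
\sup_{|y|\geq x}\pi(y)\leq CK(x)/x,\qquad x\in(0,1].
\end{equation}
The second says that two jumps can cancel each other,
\begin{equation}\label{eq:J}
\int_0^\infty\pi(y)\pi(-y)\,\D y>0,
\end{equation}
and the third is the doubling property
\begin{equation}\label{eq:S}
0<b_{2t}\leq Cb_t,\qquad t\in(0,1].
\end{equation}

\begin{remark}\label{rem:ass}
None of these assumptions involves the drift. Condition~\eqref{eq:D} holds if $\pi$ is bounded or is monotone on each half line. Condition~\eqref{eq:S} holds under the assumption of~\cite{AI} that $X_t/a_t$ converges weakly, provided the limit is Gaussian or stable rather than a constant. Indeed, convergence of the triplets~\cite[Thm.\ 15.14]{kallenberg} then gives $tK(a_tx)\to cx^{-\a}$, so that $b_t\asymp a_t$, and $a_t$ is regularly varying.
\end{remark}

\begin{theorem}\label{thm:mean}
Let $F$ be any of $Y_1,L_1,U_1,\overline X_1$.
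\begin{enumerate}[\rm(i)]
\item For every $X$ it holds that $e_n\leq C/n$. If $\Pi$ has atoms at both $y$ and $-y$ for some $y>0$, then $e_n\asymp 1/n$.
\item Under~\eqref{eq:D}, \eqref{eq:J} and~\eqref{eq:S},
\begin{equation}\label{eq:res1}
e_n\asymp \frac{b_{1/n}}{n}.
\end{equation}
Under~\eqref{eq:D} and~\eqref{eq:J} alone, $\sup\{r:e_n=O(n^{-r})\}=1+1/\beta$, where $1/0=\infty$.
\item If $X$ has no positive jumps or no negative jumps, then $e_n\leq C\exp(-cn^{1/10})$.
\end{enumerate}
\end{theorem}

The mean error is caused by rare events, and the typical error can be made far smaller. To describe it we assume that $\sigma=0$, that $\Pi$ has a density which is bounded outside every neighbourhood of 0, and that for some $\a\in(0,2)$
\begin{equation}\label{eq:stable}
\pi(x)\asymp\pi(-x)\asymp x^{-1-\a},\qquad \gamma(x)=O(x^{1-\a})\qquad\text{as }x\downarrow 0.
\end{equation}
Such a process will be called \emph{stable-like}. The condition on $\gamma(x)$ is automatic for $\a>1$, and for $\a<1$ it means that there is no linear drift. For $\a=1$ the class contains the Cauchy and normal inverse Gaussian processes.

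\begin{theorem}\label{thm:tail}
Let $X$ be stable-like and let $F$ be any of $Y_1,L_1,U_1,\overline X_1$. There is $\ep_0>0$ such that, uniformly in $n\geq 1$ and $\ep\in(0,\ep_0]$,
\begin{equation}\label{eq:res2}
p_n(\ep)\asymp 1\wedge\frac{(\log 1/\ep)^{2+1/\a}}{n^{1+1/\a}}.
\end{equation}
\end{theorem}

Some comments are in order. Under the scaling assumption in Remark~\ref{rem:ass}, the order in~\eqref{eq:res1} is $a_{1/n}/n$: the best scheme gains exactly a factor $n$ on the scale of the grid error in~\cite{AI}. This is $n^{-3/2}$ for the jump diffusions of Merton and Kou, and $n^{-2}$ for the Cauchy and normal inverse Gaussian processes. For stable and tempered stable processes of index $\a\in(0,2)$ with jumps of both signs, \eqref{eq:res1} gives $n^{-1-1/\a}$ whatever the drift. So the superpolynomial convergence known for Brownian motion is destroyed by adding, say, Gaussian jumps at an arbitrarily small rate. For the variance gamma process, which has no scaling limit, $\beta=0$ and every polynomial rate is achieved.

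By~\eqref{eq:res2}, the number of evaluations needed for accuracy $\ep$ with failure probability at most $p$ is, for all small $\ep$ and $p$, of exact order
\[p^{-\a/(\a+1)}(\log 1/\ep)^{(2\a+1)/(\a+1)}.\]
For a Cauchy path and fixed $p$ this is $(\log 1/\ep)^{3/2}$. Equivalently, at a fixed high confidence level the best accuracy from $n$ evaluations satisfies $\log 1/\ep\asymp n^{(\a+1)/(2\a+1)}$, whereas the grid gives $\ep\asymp n^{-1/\a}$.

We do not identify the constants, and we do not claim that the exponent $1/10$ in Theorem~\ref{thm:mean}(iii) is sharp. Note also that only evaluations are counted. To use a sequential scheme in simulation one must be able to sample midpoints of bridges of~$X$.

Let us describe the scheme behind the upper bounds. A \emph{cell} is a closed dyadic subinterval $I$ of $[0,1]$. Its left endpoint is $t_I$ and the increment of $X$ over it is $\Delta_I$. The scheme maintains a partition of $[0,1]$ into cells whose endpoints have been sampled. To \emph{split} a cell is to evaluate $X$ at its midpoint and to replace it by its halves. There are stages $j=0,\ldots,J$ with budgets $m_j$ and tolerances
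\[x_j=2^{-j-6}.\]

Only \emph{live} cells are split. In stage 0 all cells are live. At the end of stage 0 we fix the regions in which the relevant extrema may lie. For $\ell\in\frac18\mathbb Z$ consider a maximal run of consecutive sampled times with $X>\ell$. If the largest value in the run lies in $(\ell+\frac18,\ell+\frac38]$, then the closed interval from the sampled time preceding the run to the one following it is called a \emph{cap}. (If there is no preceding or following time, the cap starts at 0 or ends at 1.) \emph{Cups} are the caps of $-X$. In stage $j\geq 1$ a cell is live if it lies in a cap and the value at one of its endpoints is within $2x_j$ of the largest value sampled so far in that cap, or if the same holds for a cup and $-X$.

\begin{Algorithm}\label{alg}
Evaluate $X_1$. Then for $j=0,\ldots,J$:
\begin{itemize}
\item[\rm(a)] Split a longest live cell, and do so $m_j$ times in all. Let $h_j$ be the length of the longest live cell afterwards.
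\item[\rm(b)] For $i=0,\ldots,\lfloor m_j^{1/4}\rfloor-1$, order the live cells of length $2^{-i}h_j$ by their increments. Split the first $\lfloor m_j/(i+1)^2\rfloor$ and the last $\lfloor m_j/(i+1)^2\rfloor$ of them, or all if there are too few.
\end{itemize}
Return the value of $F$ for the sequence of sampled values, taken in order of time.
\end{Algorithm}

Given $n$ and an integer $\Lambda\geq 1$, we choose
\begin{equation}\label{eq:budget}
\mu=\frac n{20\Lambda},\qquad J=\Lambda+\lfloor\mu^{1/10}\rfloor,\qquad m_j=\Bigl\lfloor\frac{\mu}{(1\vee(j-\Lambda+1))^2}\Bigr\rfloor.
\end{equation}
Theorem~\ref{thm:mean} uses $\Lambda=1$ and Theorem~\ref{thm:tail} uses $\Lambda=\lceil\log_2 1/\ep\rceil$. The upper bounds are trivial for bounded $\mu$, so we take $\mu$ large. Then $m_j\geq c\mu^{4/5}$, and on every path the number of evaluations is at most $1+5\sum_j m_j\leq 1+15\mu\Lambda\leq n$. Thus neither randomization, nor an average budget, nor knowledge of the law of $X$ improves the orders in~\eqref{eq:res1} and~\eqref{eq:res2}.

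\section{Proof of the upper bounds}\label{sec:upper}
For $0<u\leq x$ the definitions and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:K}
K(x)\leq K(u)\leq (x/u)^2K(x),\qquad |\gamma(x)-\gamma(u)|\leq x\sqrt{K(x)K(u)}.
\end{equation}
Hence $\frac12H(x)\leq H(u)\leq 2(x/u)^2H(x)$, and $b_{\lambda t}\leq\sqrt\lambda\, b_t$ for $\lambda\leq 1$. We rely on Pruitt's inequalities~\cite{pruitt}: for all $t,x>0$,
\begin{equation}\label{eq:pruitt}
\p\Bigl(\sup_{s\leq t}|X_s|\geq x\Bigr)\leq CtH(x),\qquad \p\Bigl(\sup_{s\leq t}|X_s|\leq x\Bigr)\leq \frac{C}{tH(x)}.
\end{equation}
Put $T_j=C_0/H(x_j)$, with $C_0$ so large that $T_0\geq 1$ and
\begin{equation}\label{eq:T}
\p\Bigl(\sup_{t\leq T_j}|X_t|>x_j/8\Bigr)\geq 1/2\qquad\text{for all }j.
\end{equation}
Note that $T_{j+1}\geq T_j/8$, and that $T_j\leq 2T_l$ for $l\leq j$.

For an interval $I$ let $\osc(I)=\sup_IX-\inf_IX$ and
\[\omega(I)=\sup\bigl\{\operatorname{dist}(X_t,[X_s\wedge X_u,X_s\vee X_u]):s\leq t\leq u\text{ in }I\bigr\}.\]
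The latter is the oscillation underlying the $M_1$ topology~\cite[Ch.\ 12]{whitt}. It detects spikes but not single jumps.

For a cap $W$ write $M_W=\sup_WX$. In stage $j\geq 1$, call a cell $I$ of the current partition \emph{leading} if $I\subset W$ and $\sup_IX=M_W$ for some cap $W$, or if the same holds for a cup and~$-X$. Every cap and every cup contains such a cell. In stage 0 all cells are called leading. We say that stage $j$ \emph{succeeds} if $h_j\leq T_{j+1}$ and, at its end, every leading cell has $\omega(I)\leq x_j$. Finally, let $\nu\geq 1$ be the largest length of a sequence $u_1<\cdots<u_\nu$ in $[0,1]$ along which the increments of $X$ alternate in sign and exceed 1 in absolute value.

\begin{lemma}\label{lem:det}
If stages $0,\ldots,j$ succeed, then $|F-\widehat F|\leq\nu x_j$.
\end{lemma}
\begin{proof}
We first show that for each $t\in[0,1]$ there is a sampled time $t'$ such that
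\begin{equation}\label{eq:move}
X_{t'}\geq X_t-x_j,\qquad X\geq X_t-1/2\ \text{ between }t\text{ and }t'.
\end{equation}
Take a cell containing $t$ in the partition at the end of stage 0, and let $p$ be its endpoint with the larger value. Choose $\ell\in\frac18\mathbb Z$ with $X_p\in(\ell+\frac18,\ell+\frac14]$, so that $X_t\leq X_p+x_0\leq\ell+\frac38$. If the run above $\ell$ containing $p$ has a point with value above $\ell+\frac38$, let $t'$ be that point. Otherwise the run defines a cap $W\ni t$, and we let $t'$ be the sampled time in $W$ with the largest value at termination. Then $X_{t'}\geq M_W-x_j$, because stage $j$ succeeds. In both cases $X_{t'}>\ell$, and all stage 0 times strictly between $t$ and $t'$ belong to the run. As $\omega\leq x_0$ on the stage 0 cells, we have $X\geq (X_t\wedge\ell)-x_0$ between $t$ and $t'$. This proves~\eqref{eq:move}, and with it the claim for $\overline X_1$.

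Let $f=Y_0+X$ on $[0,1]$ and $f(-1)=0$. We use the representation of the regulator as a truncated variation, cf.~\cite{LG}:
\begin{equation}\label{eq:TV}
U_1=\sup\sum_i\bigl(f(t_i)-f(s_i)-1\bigr),
\end{equation}
where the supremum runs over finite, possibly empty, sequences $s_1\leq t_1\leq s_2\leq\cdots$ in $\{-1\}\cup[0,1]$. The same formula, restricted to sampled times, holds for a discretization. Indeed, `$\geq$' follows from $U_t-U_s\geq f(t)-f(s)-1$, with $U_{-1}=0$. In discrete time equality is attained as follows. Group the increases of $U$ into phases separated by increases of $L$. Let $t_i$ be the last increase of $U$ in phase $i$, and let $s_i$ be the last increase of $L$ before it, or $-1$ if there is none. Finally, $U_1$ is the limit of its equidistant discretizations~\cite[Sec.\ 3]{AI}, which gives `$\leq$' in continuous time.

In particular $\widehat U_1\leq U_1$. By deleting or merging terms we may restrict~\eqref{eq:TV} to sequences with $f(t_i)-f(s_i)>1$ and $f(t_i)-f(s_{i+1})>1$. These have at most $\nu$ points in $[0,1]$. Replace each $t_i$ by $t_i'$ from~\eqref{eq:move}, and each $s_i\geq 0$ by the analogous time for $-X$. By the second part of~\eqref{eq:move}, neighbouring points move within disjoint intervals, so their order is preserved. Hence $0\leq U_1-\widehat U_1\leq\nu x_j$. The same holds for $L_1$ by symmetry, and the claim for $Y_1$ follows from~\eqref{eq:reflection}.
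\end{proof}

The next lemma bounds the probability of a spike. Part (b) shows the gain when the increment across the spike is confined to a short interval.

\begin{lemma}\label{lem:spike}
Let $I=[0,h]$ and $x,y\in(0,1]$.
\begin{enumerate}[\rm(a)]
\item $\p(\omega(I)>x,\osc(I)>y)\leq Ch^2H(x)H(y)$. Thus $\p(\omega(I)>x)\leq C(hH(x))^2$.
\item Assume~\eqref{eq:D}. There is $c_0>0$ such that, if $hH(x)\leq c_0$ and $hK(\theta)\leq 1$, then for every $z\in\mathbb R$
\[\p\bigl(\omega(I)>x,\ |X_h|\leq x/4,\ |X_h-z|\leq\theta\bigr)\leq C(hH(x))^2\,\theta/x.\]
\item If the jumps are one-sided, then $\p(\omega(I)>x)\leq (Ck^2hH(x))^k$ for all integers $k\geq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On this event there is $t$ such that the oscillations on $[0,t]$ and $[t,h]$ both exceed $x$, and one of them exceeds $y/2$. Apply the strong Markov property at the exit time from $[-x/2,x/2]$ or from $[-y/4,y/4]$, and use~\eqref{eq:pruitt}.

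(b) By (a) we may assume that $\theta\leq x/8$. The process must leave $[-x/2,x/2]$ by time $h$, which has probability at most $ChH(x)$. By the strong Markov property it is enough to show that
\begin{equation}\label{eq:offdiag}
\p(X_s\in B)\leq ChK(x)\theta/x
\end{equation}
for $s\leq h$ and intervals $B$ of length at most $2\theta$ at distance at least $x/4$ from 0.

For $u\in[\theta,x]$ let $X^{[u]}$ be $X$ without its jumps of absolute size above $u$, and note that $hK(u)\leq 1$. The mean of $X_s^{[u]}$ is $s\gamma(u)$. By~\eqref{eq:K} its absolute value is at most $(c_0+\sqrt{c_0})x\leq x/16$ for small $c_0$. The fourth central moment is at most $sK(u)u^4+3(sK(u)u^2)^2\leq 4hK(u)u^4$. Therefore
\begin{equation}\label{eq:fourth}
\p\bigl(|X_s^{[u]}|\geq x/8\bigr)\leq ChK(u)(u/x)^4\leq C(u/x)^4.
\end{equation}
Let $u_k=2^{-k}x/8$, let $k^*$ be the largest $k$ with $u_k\geq\theta$, and split $\{X_s\in B\}$ according to the largest absolute jump size in $[0,s]$. By the Mecke formula~\cite[Thm.\ 4.1]{LP} and~\eqref{eq:D}, sizes above $u_0$ contribute at most
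\[s\int_{|y|>u_0}\p(y+X_s\in B)\pi(y)\,\D y\leq ChK(x)\theta/x.\]
If the largest size lies in $(u_{k+1},u_k]$ with $k<k^*$, then $X_s=X_s^{[u_k]}$. The same formula bounds this contribution by
\begin{align*}
s\int_{u_{k+1}<|y|\leq u_k}\p\bigl(y+X_s^{[u_k]}\in B\bigr)\pi(y)\,\D y
&\leq Ch\theta\frac{K(u_k)}{u_k}\p\bigl(|X_s^{[u_k]}|\geq x/8\bigr)\\
&\leq C2^{-k}hK(x)\theta/x,
\end{align*}
where we used~\eqref{eq:K} and~\eqref{eq:fourth}. By the first inequality in~\eqref{eq:fourth}, the case of no jumps above $u_{k^*}$ contributes at most $ChK(x)(\theta/x)^2$. Summing gives~\eqref{eq:offdiag}.

(c) The event requires both a rise and a fall by more than $x$. Suppose there are no positive jumps. Then a rise by more than $x$ requires $k$ successive rises by $x/k$, each measured from the infimum since the previous one was completed. By the strong Markov property and~\eqref{eq:pruitt}, the probability is at most $(ChH(x/(2k)))^k\leq(Ck^2hH(x))^k$.
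\end{proof}

We now show that the times at which $X$ is close to a relevant extremum occupy only a few intervals of the natural length $T_j$, and that $X$ behaves typically on them. Fix a positive non-decreasing function $\theta$ on $(0,2T_0]$ such that
\begin{equation}\label{eq:gauge}
b_t\leq\theta(t)\leq C\theta(t/2).
\end{equation}
A large constant is always admissible, and so is $\theta(t)=b_t$ under~\eqref{eq:S}. Constants below may depend on this choice. For given $j$ write $\theta_k=\theta(2^{-k}T_j)$, so that $K(\theta_k)\leq 2^k/T_j$. A closed interval is called \emph{$j$-calm} if its length is at most $T_j$ and its interior
\begin{itemize}
\item has oscillation at most $x_j/4$, and
\item contains, for each $k\geq 0$, at most $40\cdot2^k$ non-overlapping intervals $[u,v]$ with $|X_v-X_u-(v-u)\gamma(\theta_k)|>\theta_k$.
\end{itemize}
For a path on $[0,s]$, a time $t$ is a \emph{$(y,d)$-peak} if there is no $u\in[0,s]$ such that $X_u>X_t+y$ and $X\geq X_t-d$ on the closed interval between $t$ and $u$. \emph{Troughs} are the peaks of $-X$. For $j\geq 1$ the \emph{$j$-critical} times are the dyadic rationals which are $(5x_j,\frac1{16})$-peaks or troughs. All times are $0$-critical. Let $N_j(s)$ be the least number of $j$-calm subintervals of $[0,s]$ covering the $j$-critical times of $(X_t)_{t\leq s}$.

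\begin{lemma}\label{lem:cover}
It holds that $\p(N_j(s)>g)\leq C\ee^{-c\sqrt g}$, uniformly in $g$, $j$ and dyadic $s\leq 1$.
\end{lemma}
\begin{proof}
Write $x=x_j$ and $T=T_j$. Consider the successive times at which $X_t-t\gamma(\theta_k)$ has moved by more than $\theta_k/2$ since the previous such time, and let $\zeta_k$ be the $(40\cdot 2^k)$th of them. Removing the jumps above $\theta_k$ and using Kolmogorov's inequality, we see that one move is completed within time $t$ with probability at most $4tK(\theta_k)$. So it takes longer than $2^{-k}T/8$ with probability at least $1/2$. If $\zeta_k\leq T$, then at most $8\cdot 2^k$ of the moves take that long, and Hoeffding's inequality gives $\p(\zeta_k\leq T)\leq\exp(-7\cdot2^k)$. Hence $\zeta=\inf_k\zeta_k$ is a.s.\ positive and $\p(\zeta\leq T)\leq 1/4$.

Let $\tau_1$ be the minimum of $T$, $\zeta$ and the exit time from $[-x/8,x/8]$. Iterate this definition to obtain stopping times $0=\tau_0<\tau_1<\cdots$ which cut the path into i.i.d.\ steps. Each $[\tau_i,\tau_{i+1}]$ is calm. For $j=0$ this proves the lemma, since the number of renewals in $[0,1]$ has an exponential tail.

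Let $j\geq 1$. By symmetry it is enough to cover the peaks. From~\eqref{eq:T} we get $\p(|X_{\tau_1}|\geq x/8)\geq 1/4$. The reversed process $X_{(s-t)-}-X_s$ has the law of $-X$. Reversal preserves calm intervals, and also dyadic peaks, since these are a.s.\ continuity points. We may therefore assume that a step is \emph{upward}, meaning that its increment is at least $x/8$, with probability at least $1/8$.

Call $\tau_i\leq s$ \emph{marked} if it is a $(6x,\frac1{20})$-peak. If $[\tau_i,\tau_{i+1})$ contains a critical peak, then $\tau_i$ is marked. So it is enough to count marked times. Being a peak is the conjunction of a condition on the left and a condition on the right. For $\tau_i$ the former is an event $A_i$ determined by the path up to $\tau_i$. The latter has conditional probability $\psi(s-\tau_i)$, where $\psi$ is non-increasing. Thus the mean number of marked times is
\[\Phi(s)=\sum_i\e[\psi(s-\tau_i);A_i,\tau_i\leq s].\]
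Cut $[0,s]$ at the successive times when $X$ has moved by more than $1/40$. This gives $R$ half-open \emph{pieces} with oscillation at most $1/20$, where $R$ has an exponential tail uniformly in $s\leq 1$.

We claim that $\Phi(s)\leq C$ for all real $s\leq 1$. Let $E_i$ be the event that $\tau_i\leq s$, that $A_i$ occurs, that the next 100 steps are upward, and that $\tau_{i+100}$ satisfies the condition on the right (which is void after time $s$). By monotonicity of $\psi$ we have $\sum_i\p(E_i)\geq 8^{-100}\Phi(s)$. Suppose that $E_i$ and $E_{i'}$ occur, where $i'\geq i+100$ and $[\tau_i,\tau_{i'+100}]$ lies in one piece. Then
\[X_{\tau_{i'+100}}\leq X_{\tau_{i+100}}+6x\leq X_{\tau_{i'}}+12x,\]
which contradicts the 100 upward steps after $\tau_{i'}$. Hence at most $200R$ of the events $E_i$ occur, and the claim follows.

For $l\geq 1$ let $D_l=\{\overline X_{\tau_l}\leq 6x,\ X_{\tau_l}\geq-6x\}$, and let $Z$ be the number of these events which occur. After any occurrence, 100 upward steps rule out all further ones. So $Z$ has an exponential tail with absolute constants. Let $D_l^g$ be the event that $D_l$ occurs and that at least $g$ of $D_1,\ldots,D_l$ occur. Suppose a piece contains more than $g$ marked times, the first being $\tau_i$ and the last $\tau_{i+l}$. Then $A_i$ occurs, the path after $\tau_i$ satisfies $D_l^g$, and $\tau_{i+l}\leq s$ satisfies the condition on the right. Apply the strong Markov property at these two times and sum over $i$ first. With $\Phi=0$ on $(-\infty,0)$, the probability of such a piece is at most
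\[\sum_l\e[\Phi(s-\tau_l);D_l^g]\leq C\,\e(Z-g+1)^+\leq C\ee^{-cg}.\]
If there is no such piece and $R\leq g$, then there are at most $g^2$ marked times.
\end{proof}

For a cell $I$ of length $h$, let $X^I$ be the path on $[0,1-h]$ obtained by cutting out $I$. That is, $X^I_t=X_t$ for $t\leq t_I$ and $X^I_t=X_{t+h}-\Delta_I$ for $t\geq t_I$. This path has the law of $X$, and it is independent of $X|_I=(X_{t_I+u}-X_{t_I})_{u\leq h}$. Let $N_j^I$ be its covering number. A calm interval contains at most $T_j/h+1$ multiples of $h$, and so for $h\leq 2T_j$ Lemma~\ref{lem:cover} gives
\begin{equation}\label{eq:sum}
\sum_{|I|=h}\p\bigl(t_I\text{ is $j$-critical for }X^I,\ N_j^I\geq g\bigr)\leq C\frac{T_j}h\ee^{-c\sqrt g}.
\end{equation}

Let $\mathcal E_j$ be the event that stage $j$ is the first to fail. Put $\nu_0=1$ and $\nu_j=\nu$ for $j\geq 1$.

\begin{proposition}\label{prop:stage}
Uniformly in $j$ and in the budgets,
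\[\e[\nu_j;\mathcal E_j]\leq C\rho_j+C(j+1)\exp(-cm_j^{1/8}).\]
Here one may always take $\rho_j=1/m_j$. Under~\eqref{eq:D} one may take $\rho_j=\theta(T_j/m_j)/(m_jx_j)$, and for one-sided jumps $\rho_j=0$.
\end{proposition}
\begin{proof}
Write $x,T,m,N$ for $x_j,T_j,m_j,N_j(1)$, and let $q=\lfloor m^{1/4}\rfloor$. Let $\mathcal P$ be the set of dyadic $(4x,\frac3{32})$-peaks and troughs if $j\geq 1$, and $\mathcal P=[0,1]$ if $j=0$. All its points are $j$-critical. We argue for caps, cups being symmetric.

\emph{Step 1: live cells.} Suppose that the earlier stages succeed. We claim that throughout stage $j$ all leading cells are live, and that every live cell has length at most $T$ and an endpoint in $\mathcal P$. This is trivial for $j=0$, so let $j\geq 1$. A cell which is not live is not split and never becomes live. Hence live cells have length at most $h_{j-1}\leq T$. A leading cell of a cap $W$ lies in a leading cell of the previous stage, so it has $\omega\leq 2x$ and an endpoint with value at least $M_W-2x$. It is therefore live, and every cell which is live on account of $W$ has an endpoint with value at least $M_W-4x$. Endpoints of $W$ other than 0 and 1 have values below $M_W-\frac18$. Consequently
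\begin{equation}\label{eq:peak}
p\in W,\quad X_p\geq M_W-y,\quad y\leq\tfrac1{32}\qquad\Longrightarrow\qquad p\text{ is a }(y,\tfrac3{32})\text{-peak}.
\end{equation}
As $4x\leq\frac1{32}$, the claim follows.

\emph{Step 2: counting.} Let $h\leq h_j$ be a cell length. Suppose that $g\geq 1$ calm intervals cover $\mathcal P$, with the possible exception of the interior of one cell of length $h$. For $j\geq 1$ we require that this cell has oscillation at most $1/2$. The exception does not affect endpoints of cells of length $h$ or more. We draw three conclusions.

First, the $m$ cells split in part (a) of the algorithm have lengths in $[h_j,T]$. At most $3T/h'$ cells of length $h'\leq T$ have an endpoint in a given calm interval. Summing over $h'$ we get
\begin{equation}\label{eq:h}
h_j\leq 6gT/m.
\end{equation}
Second, all but $4g$ of the live cells of length $h$ lie in the interior of one of the calm intervals. So among these live cells
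\begin{equation}\label{eq:count}
\#\{|\Delta_I|>x/4\}\leq 4g,\qquad \#\{|\Delta_I-h\gamma(\theta_k)|>\theta_k\}\leq 44\cdot 2^kg\quad(k\geq 0).
\end{equation}
Third,
\begin{equation}\label{eq:nu}
\nu_j\leq 11g.
\end{equation}
To see this for $j\geq 1$, note that the sequence defining $\nu$ has at least $(\nu-3)/2$ interior local maxima $u_i$. For each of them, a dyadic time at which $X$ is within $x$ of its supremum over $[u_{i-1},u_{i+1}]$ can be chosen in that interval, and it belongs to $\mathcal P$. The oscillation between any two such times exceeds $1/2$. So a calm interval contains at most three of them and the exceptional cell at most one, which gives $\nu\leq 6g+5$.

The last argument does not involve the algorithm, so that $\nu_j\leq 11N$ always. Thus $\e\nu<\infty$, and we may assume that $m$ is large. Moreover, $\e[\nu_j;N>q]\leq C\exp(-cm^{1/8})$ by Lemma~\ref{lem:cover}. From now on we work on $\mathcal E_j\cap\{N\leq q\}$. By~\eqref{eq:h} with $g=N$ we have $h_j\leq T/8\leq T_{j+1}$. Hence at the end of the stage there is a leading cell $I$ with $\omega(I)>x$. It is live, so its length is $h=2^{-i}h_j$ for some $i\geq 0$.

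\emph{Step 3: the case $i<q$.} The cell $I$ was live but was not split in round $i$ of part~(b). So at least $r=\lfloor m/(i+1)^2\rfloor\geq q^2$ other live cells of length $h$ had increments $\geq\Delta_I$, and at least $r$ had increments $\leq\Delta_I$. Since $r\geq 4N$, \eqref{eq:count} with $g=N$ shows that $|\Delta_I|\leq x/4$.

For $j\geq 1$ we also have $\omega(I)\leq 2x$, and so on $I$ the path stays within $3x\leq\frac1{32}$ of its values at both endpoints. Cutting out $I$ therefore turns every point of $\mathcal P$ outside the interior of $I$ into a $j$-critical time of $X^I$. For $j=0$ this is trivially true. In particular $t_I$ is $j$-critical for $X^I$. A calm interval of $X^I$ yields at most two calm intervals of $X$, so Step~2 applies with $g=N\wedge 2N_j^I\leq q$. Let $k=k(g,i)$ be the largest integer with $44\cdot 2^kg\leq r$. It is non-negative for large $m$. By~\eqref{eq:h} and~\eqref{eq:count} we have $h\leq 6gT2^{-i}/m$, and both of the events
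\begin{gather*}
\{t_I\text{ is $j$-critical for }X^I,\ N_j^I\geq g/2\},\\
\{\omega(I)>x,\ |\Delta_I|\leq x/4,\ |\Delta_I-h\gamma(\theta_k)|\leq\theta_k\}
\end{gather*}
occur. For fixed $g$, $i$ and $I$ these two events are independent.

Note that $hH(x)\leq Cq/m$. Also $h\leq 2^{-k}T$, so that $hK(\theta_k)\leq 1$. By Lemma~\ref{lem:spike} the second event has probability at most $C(h/T)^2\chi$, where $\chi=1$ in general. Under~\eqref{eq:D} we may take
\[\chi=\theta_k/x\leq C\bigl(g(i+1)\bigr)^C\,\theta(T/m)/x,\]
by~\eqref{eq:gauge} and $2^{-k}\leq Cg(i+1)^2/m$. For one-sided jumps, Lemma~\ref{lem:spike}(c) with exponent $q$ allows $\chi=q^4(Cq^3/m)^{q-2}\leq C\ee^{-q}$. Now sum over $I$ using~\eqref{eq:sum}, and then over the dyadic lengths $h$ and over $i$ and $g$. In view of~\eqref{eq:nu}, this case contributes at most
\[C\sum_{g\leq q}\sum_{i<q}\ \sum_{h\leq 6gT2^{-i}/m}g\,\frac Th\ee^{-c\sqrt g}\Bigl(\frac hT\Bigr)^2\chi
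\leq\frac Cm\sum_{g,i}g^22^{-i}\ee^{-c\sqrt g}\chi\leq C\rho_j+C\ee^{-q}.\]

\emph{Step 4: the case $i\geq q$.} Now $h\leq 2^{-q}T$. Let $l\leq j$ be the smallest index with $\osc(I)>x_l$. If $l\geq 1$, then the values at both endpoints of $I$ are within $2x_l$ of $M_W$, and~\eqref{eq:peak} shows that $t_I$ is $l$-critical for $X^I$. For $l=0$ this holds by definition. By~\eqref{eq:sum}, Lemma~\ref{lem:spike}(a) and $\nu_j\leq 11q$, this case contributes at most
\[Cq\sum_{l\leq j}\ \sum_{h\leq 2^{-q}T}\frac{T_l}h\,h^2H(x)H(x_l)\leq C(j+1)q2^{-q}.\qedhere\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:mean}]
Take $\Lambda=1$ in~\eqref{eq:budget}, so that $m_j\asymp n/(j+1)^2$. Lemma~\ref{lem:det} and Proposition~\ref{prop:stage} give
\[\e\bigl(1\wedge|F-\widehat F|\bigr)\leq\p(\mathcal E_0)+\sum_{j=1}^J2x_j\e[\nu;\mathcal E_j]+x_J\e\nu\leq C\sum_{j=0}^Jx_j\rho_j+C\exp(-cn^{1/10}).\]
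This proves the bounds in (i) and (iii).

Under~\eqref{eq:D} and~\eqref{eq:S} take $\theta(t)=b_t$. Doubling gives $b_t\geq ct^C$. Thus the exponential term is negligible, and $T_j\leq C_0/K(x_j)\leq C2^{-cj}$. Using doubling and $b_{\lambda t}\leq\sqrt\lambda\,b_t$ we find that
\[x_j\rho_j=b_{T_j/m_j}/m_j\leq C(j+1)^32^{-cj}\,b_{1/n}/n,\]
which is summable in $j$.

Under~\eqref{eq:D} alone, fix $r>\beta$ and take $\theta(t)=Ct^{1/r}$. Use $x_j\rho_j\leq Cm_j^{-1-1/r}$ for $j\leq(1+1/r)\log_2n$, and $\rho_j=1/m_j$ for larger $j$. The resulting bound is $n^{-1-1/r}$ times a power of $\log n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tail}]
For a stable-like process $K(x)\asymp H(x)\asymp x^{-\a}$ for $x\leq 1$, and~\eqref{eq:D}--\eqref{eq:S} hold. With $\theta(t)=b_t\asymp t^{1/\a}$ we get $\rho_j\asymp m_j^{-1-1/\a}$. Take $\Lambda=\lceil\log_21/\ep\rceil$. We may assume that $\Lambda\leq\mu^{1+1/\a}$, since otherwise there is nothing to prove. Then the remainder terms in Proposition~\ref{prop:stage} add up to at most $C\exp(-c\mu^{1/10})$. By Lemma~\ref{lem:det} and Markov's inequality,
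\[\p(|F-\widehat F|>\ep)\leq\sum_{j\leq\Lambda}\p(\mathcal E_j)+\sum_{\Lambda<j\leq J}2^{\Lambda-j}\e[\nu;\mathcal E_j]+2^{\Lambda-J}\e\nu\leq C\Lambda\mu^{-1-1/\a}.\]
It remains to insert $\mu=n/(20\Lambda)$.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}
Fix a scheme with at most $n$ evaluations on average. Let $G=\{|F-\widehat F|\leq\ep\}$, and say that a cell is \emph{entered} if some evaluation falls in its interior. As usual for such bounds, we compare paths which the scheme cannot tell apart. Here they are obtained by planting a spike in a cell which was not entered. Replacing $(X,Y)$ by $(-X,1-Y)$ interchanges $L$ and $U$, so it is enough to consider $Y_1$, $U_1$ and $\overline X_1$.

Suppose that for each $I$ in a finite family of cells we are given a set of paths $S_I$ and a function $\phi_I:\mathbb R\to[0,1]$ such that
\begin{equation}\label{eq:dom}
\p(X|_I\in S_I,\ \Delta_I\in\D z)\geq\kappa\,\phi_I(z)\,\p(\Delta_I\in\D z)
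\end{equation}
for a common $\kappa>0$. On $\{\phi_I(\Delta_I)>0\}$ define the \emph{planted} path $\widetilde X^I$ by replacing $X|_I$ with a fresh sample from its conditional law, given that it lies in $S_I$ and has the same increment~$\Delta_I$. Then $\widetilde X^I=X$ outside the interior of~$I$.

\begin{lemma}\label{lem:plant}
Let $E_I$ be events and let $B_I$ be pairwise disjoint sets of paths. Suppose that on $E_I\cap\{\phi_I(\Delta_I)>0\}$ we have $\widetilde X^I\in B_I$ and $|F(\widetilde X^I)-F(X)|>2\ep$ a.s. Then
\[\p(G^c)\geq\kappa\sum_I\e\bigl[\phi_I(\Delta_I);\ G\cap E_I,\ I\text{ is not entered}\bigr].\]
\end{lemma}
\begin{proof}
Run the scheme on $X$ and on $\widetilde X^I$ with the same randomization. If $I$ is not entered, the two outputs coincide. So on the event in the $I$th term the scheme errs by more than $\ep$ on $\widetilde X^I$, and $\widetilde X^I\in B_I$. By~\eqref{eq:dom} and the independence of $X|_I$ and $X^I$, we have $\kappa\,\e[\phi_I(\Delta_I)f(\widetilde X^I)]\leq\e f(X)$ for every $f\geq 0$, which may also depend on the randomization. Thus $\kappa$ times the $I$th term is at most $\p(G^c,X\in B_I)$. Now sum over~$I$.
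\end{proof}

We prepare three ingredients which are common to both theorems.

\emph{Spikes.} For $0<\eta\leq y/2$ let $S(y,\eta)$ be the set of paths $w$ on $[0,h]$ with
\[-3\eta\leq w\leq 3y,\qquad\sup w\geq y/2.\]
Write $X=X'+X''$ with independent summands, where $X''$ is compound Poisson with a symmetric L\'evy measure $\Pi''\leq\Pi$ carried by $\{y\leq|u|\leq 2y\}$. Let $Q$ be the event that on $[0,h]$ we have $|X'|\leq\eta$ and $X''=0$. By~\eqref{eq:pruitt}, $\p(Q)\geq 1/2$ once $hH(\eta)$ is small. Suppose that $|X'|\leq\eta$, that $X''$ makes exactly two jumps, first up and then down, and that $|X_h|\leq\eta$. Then the path lies in $S(y,\eta)$. So for $|I|=h$ and $|z|\leq\eta$,
\begin{equation}\label{eq:two}
\p(X|_I\in S(y,\eta),\Delta_I\in\D z)\geq\frac{h^2}2\iint_{u,u'>0}\p(Q,\ X_h+u-u'\in\D z)\,\Pi''(\D u)\Pi''(\D u').
\end{equation}
If $\Pi''$ has a density $\pi''$ such that
\begin{equation}\label{eq:auto}
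\int_0^\infty\pi''(u)\pi''(u+z)\,\D u\geq f_0\qquad\text{for }|z|\leq 2\eta,
\end{equation}
then the right hand side of~\eqref{eq:two} is at least $\frac14h^2f_0\,\D z$.

\emph{A density bound.} Under~\eqref{eq:S}, for small $h$,
\begin{equation}\label{eq:density}
\p(X_h\in\D z)\leq Cb_h^{-1}\,\D z.
\end{equation}
This is known, see~\cite{GS}, and we recall the argument. By~\eqref{eq:S} there is $\lambda>1$ with $K(x/\lambda)\geq 2K(x)$ for small $x$. Hence
\[K(x)\leq K(x/\lambda)-K(x)\leq\frac{\lambda^2}{x^2}\Bigl(\sigma^2+\int_{|y|\leq x}y^2\Pi(\D y)\Bigr),\]
and so $|\e\ee^{iuX_h}|\leq\exp(-chK(1/|u|))$ for large $|u|$. This is at most $\exp(-c2^k)$ for $|u|\geq\lambda^k/b_h$, and Fourier inversion gives~\eqref{eq:density}.

\emph{Starting near the barrier.} If $X$ has positive jumps, then for all $t_0\in(0,1)$ and $\eta\in(0,1)$ the event
\[A(t_0,\eta)=\{Y_{t_0}\geq 1-\eta,\ \overline X_{t_0}\leq X_{t_0}+\eta\}\]
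has positive probability. To see this, split off a compound Poisson process with positive jumps. For suitable $R$ and $\delta$ the remainder has, with positive probability, oscillation at most $R$ on $[0,t_0]$ and at most $\eta$ on $[t_0-\delta,t_0]$. It then suffices that the compound Poisson process increases by more than $R+2$ on the latter interval.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:mean}]
We first choose $y>0$ and $\eta\leq(y\wedge 1)/100$, and verify~\eqref{eq:dom} for cells of small length $h$ with
\begin{equation}\label{eq:kappa}
S_I=S(y,\eta),\qquad\kappa=ch^2v_h,\qquad\phi_I=\phi,\qquad\e\phi(X_h)\geq 1/2,
\end{equation}
for a suitable $v_h\leq 1$.

If $\Pi$ has atoms at $\pm y$, take $\Pi''=c(\delta_y+\delta_{-y})$ and $\phi(z)=\p(Q\mid X_h=z)$. Then~\eqref{eq:two} gives~\eqref{eq:kappa} with $v_h=1$.

Under~\eqref{eq:J} choose $y$ such that $\pi''(u)=(\pi(u)\wedge\pi(-u)\wedge1)\ind{y\leq|u|\leq 2y}$ is not a.e.\ zero. The integral in~\eqref{eq:auto} is continuous in $z$ and positive at 0, so~\eqref{eq:auto} holds for small $\eta$ and some $f_0>0$. Under~\eqref{eq:S} we take $\phi(z)=\ind{|z|\leq\eta}$, and~\eqref{eq:density} gives~\eqref{eq:kappa} with $v_h=b_h$.

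Without~\eqref{eq:S} we may assume that $\sigma=0$ and $\beta>0$. For $\delta\in(0,\beta)$ there are arbitrarily small $x$ with $\overline\Pi(x):=\Pi(\{|u|>x\})\geq x^{-\beta+\delta}$. Choose a cell length $h$ with $1\leq h\overline\Pi(x)<2$. With probability at least $1-1/\ee$ there is a jump of absolute size above $x$ in $[0,h]$. By~\eqref{eq:D}, the first such jump has a density bounded by $CK(x)/(x\overline\Pi(x))\leq Cx^{-1-2\delta}$. Let $\phi(z)$ be $\ind{|z|\leq\eta}$ times the conditional probability of such a jump given $X_h=z$. Then $\phi(z)\p(X_h\in\D z)\leq Cx^{-1-2\delta}\D z$. So~\eqref{eq:kappa} holds with $v_h=h^{(1+2\delta)/(\beta-\delta)}$ along a sequence $h\downarrow 0$.

Put $\ep=(y\wedge1)/6$. As $e_n\geq\ep p_n(\ep)$, all the lower bounds follow once we find $c_1>0$ such that~\eqref{eq:kappa} implies
\begin{equation}\label{eq:goal}
\p(G^c)\geq chv_h\qquad\text{for small }h\text{ and }n\leq c_1/h.
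\end{equation}
Choose a dyadic $t_0<1$ such that $A=A(t_0,\eta)\cap\{\osc([t_0,1])\leq\eta\}$ has positive probability, and consider the cells of length $h$ in $[t_0,1]$. On $A$ we have
\[\overline X_1\leq X_{t_0}+\eta,\qquad U_1\leq U_{t_0}+\eta,\qquad Y_1\geq 1-2\eta.\]
On $[t_0,1]$ a planted path has supremum at least $X_{t_0}+y/2-\eta$ and infimum at least $X_{t_0}-4\eta$, and it ends below $X_{t_0}+\eta$. So for the planted path
\[\overline X_1\geq X_{t_0}+y/2-\eta,\qquad U_1\geq U_{t_0}+y/2-2\eta,\qquad Y_1\leq(1-y/2+2\eta)\vee5\eta.\]
The last bound follows by comparison with one-sided reflection at 0, started from 1 at the top of the spike. In each case $F$ changes by more than $2\ep$. Moreover, $I$ can be read off from $\widetilde X^I$ as the only cell in the family with oscillation above $\eta$. Thus Lemma~\ref{lem:plant} applies with $E_I=A$. Each evaluation enters at most one cell, so
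\[\p(G^c)\geq\kappa\Bigl(\e\Bigl[\sum_I\phi(\Delta_I);G\cap A\Bigr]-n\Bigr).\]
We may assume that $\p(G\cap A)\geq\p(A)/2$, since otherwise~\eqref{eq:goal} is obvious. The sum has mean at least $(1-t_0)/(2h)$ and variance at most $1/h$. Hence the expectation is at least $2c_1/h$ for small $h$, with $c_1=(1-t_0)\p(A)/10$. This proves~\eqref{eq:goal}.
\end{proof}

For Theorem~\ref{thm:tail} we plant spikes at all scales simultaneously. The next lemma says that there is room for them at every depth below the supremum.

\begin{lemma}\label{lem:occ}
Let $X$ be stable-like. There is $c_2>0$ with the following property. Let $s\leq 1$ be dyadic, let $h$ be a cell length, and suppose that $x\leq x_1$ and $h\leq c_2x^\a\leq s$. Then the number $Z$ of multiples $t\in[0,s]$ of $h$ with $X_t\geq\overline X_s-x$ satisfies
\[\e Z\geq cx^\a/h,\qquad\e Z^2\leq C(x^\a/h)^2,\]
with constants not depending on $s$, $h$ and $x$.
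\end{lemma}
\begin{proof}
If $x_j/2<x\leq x_j$, then the times in question are $j$-critical. So $Z\leq(T_j/h+1)N_j(s)$, and the second bound follows from Lemma~\ref{lem:cover}.

Let $T=c_2x^\a$, where $c_2$ is so small that $\p(\sup_{t\leq T}|X_t|\leq x/3)\geq 1/2$. Let $\tau_0=0$, and let $\tau_{i+1}$ be the minimum of $\tau_i+T$ and the first time after $\tau_i$ at which $|X-X_{\tau_i}|>x/3$. Put $\psi(t)=\p(\overline X_t\leq x/3)$. For some $\tau_i\leq s-T$ the value $X_{\tau_i}$ is within $x/3$ of $\overline X_{s-T}$. Therefore
\[\sum_i\e\bigl[\psi(s-T-\tau_i);\ \overline X_{\tau_i}\leq X_{\tau_i}+x/3,\ \tau_i\leq s-T\bigr]\geq 1.\]
Consider the event that $\tau_i\leq s-T$ and $\overline X_{\tau_i}\leq X_{\tau_i}+x/3$, that $X$ stays within $x/3$ of $X_{\tau_i}$ for time $T$, and that it then does not exceed $X_{\tau_i+T}+x/3$ up to time $s$. Its probability is at least half of the $i$th term above. On this event all multiples of $h$ in $[\tau_i,\tau_{i+1})=[\tau_i,\tau_i+T)$ are counted by $Z$. These intervals are disjoint, so $\e Z\geq\frac12\lfloor T/h\rfloor$.
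\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tail}]
We work on $[t_0,1]$ for a dyadic $t_0$ to be chosen below, and we put $M=\sup_{[t_0,1]}X$. For a cell $I=[t,t+h]\subset[t_0,1]$ let
\[d_I=\Bigl(\sup_{[t_0,t]}X-X_t\Bigr)\vee\Bigl(\sup_{[t+h,1]}X-X_{t+h}\Bigr).\]
This is the depth of $X^I_t$ below the supremum of $X^I$ over $[t_0,1-h]$, and it is independent of $X|_I$. By Lemma~\ref{lem:occ} there is a small $\lambda>0$, not depending on $t_0$, such that
\begin{equation}\label{eq:annulus}
\sum_{|I|=h}\p(d_I\leq x)\leq Cx^\a/h,\qquad\sum_{|I|=h}\p(\lambda x<d_I\leq x)\geq cx^\a/h
\end{equation}
whenever $x\leq x_1$, $h\leq c_2(\lambda x)^\a$ and $2c_2x^\a\leq 1-t_0$. We may assume that $\lambda\leq 1/36$ and $\lambda^\a\leq 1/2$.

\emph{Step 1: eligible cells.} Let $z_0\leq 1/256$ satisfy $2c_2(2z_0)^\a\leq 1-t_0$, and put $z_k=\lambda^kz_0$. Let $\Lambda$ be the largest $k$ with $z_k\geq\ep$, so that $\Lambda\asymp\log1/\ep$ for small $\ep$. For a large number $m$ and $k=1,\ldots,\Lambda$, let $h_k$ now denote the cell length in $(z_k^\a/(2m),z_k^\a/m]$. Put $v_k=C_1h_k^{1/\a}$, where $C_1$ is so large that $h_kK(v_k)\leq 1$ and $\p(\osc([0,h_k])\leq v_k)\geq 1/2$. For large $m$ we have $v_k\leq\lambda z_k/4$.

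Our family consists of the cells in $[t_0,1]$ of lengths $h_1>\cdots>h_\Lambda$. A cell of length $h_k$ is \emph{eligible} if $\lambda z_k<d_I\leq z_k$ and $\osc(I)\leq v_k$. At every point $u$ of such a cell $|M-X_u-d_I|\leq v_k$, and so
\[M-X_u\in(\lambda z_k/2,\,2z_k].\]
It follows that one evaluation enters at most two eligible cells of the whole family. By~\eqref{eq:annulus} and Lemma~\ref{lem:occ}, the number $Z_k$ of eligible cells of length $h_k$ satisfies $\e Z_k\geq 2c_3m$ and $\e Z_k^2\leq Cm^2$, with constants not depending on $t_0$. Let $\p_0$ be the law given $A(t_0,\eta)$, under which the increments after $t_0$ keep their law. By the Cauchy--Schwarz inequality there is $\delta>0$, not depending on $t_0$ and $\eta$, such that for every event $B$
\begin{equation}\label{eq:robust}
\p_0(B)\geq 1-4\delta\qquad\Longrightarrow\qquad\e_0[Z_k;B]\geq c_3m.
\end{equation}

\emph{Step 2: a likely event.} Fix $t_0$ such that $\osc([t_0,1])\leq 1/4$ with probability at least $1-\delta$. The process enters $(0,\infty)$ immediately. Indeed, with probability bounded away from 0 as $x\downarrow0$, it makes a jump of size in $[3x,6x]$ by time $cx^\a$ while the process without such jumps stays in $[-x,x]$, and Blumenthal's zero-one law applies. So we may fix $\eta\leq 1/4$ such that $M\geq X_{t_0}+\eta$ with probability at least $1-\delta$.

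Call a cell of length $h_k$ in our family \emph{$r$-spiked} if
\[d_I\leq z_k,\qquad|\Delta_I|\leq v_k,\qquad\sup_IX\geq X_{t_I}+rz_k.\]
A 2-spiked cell has $\omega(I)>z_k$. By~\eqref{eq:annulus}, independence and Lemma~\ref{lem:spike}(b), the probability that there is such a cell is at most $C\Lambda\cdot m\cdot m^{-2-1/\a}$. We now choose
\begin{equation}\label{eq:m}
m=C_2\max\bigl(n/\Lambda,\ \Lambda^{\a/(\a+1)}\bigr)
\end{equation}
with a large constant $C_2$, which makes this probability at most $\delta$. Let
\[A=A(t_0,\eta)\cap\{\osc([t_0,1])\leq 1/4,\ M\geq X_{t_0}+\eta,\ \text{no cell is 2-spiked}\}.\]
Then $\p_0(A)\geq 1-3\delta$.

\emph{Step 3: planting.} For cells of length $h_k$ use $S_I=S(12z_k,z_k)$ and $\phi_I(z)=\ind{|z|\leq z_k}$. By~\eqref{eq:stable} we may take $\pi''=cz_k^{-1-\a}$ on $\{12z_k\leq|u|\leq 24z_k\}$, provided $z_0$ was chosen small enough. Then~\eqref{eq:auto} holds with $f_0=cz_k^{-1-2\a}$. So~\eqref{eq:two} and~\eqref{eq:density} give~\eqref{eq:dom} with
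\[\kappa=cm^{-2-1/\a}\asymp h_k^{2+1/\a}z_k^{-1-2\a}.\]

Let $E_I$ be the event that $A$ occurs and $I$ is eligible. On $E_I$ planting raises $M$ by at least $4z_k>2\ep$, and the oscillation on $[t_0,1]$ stays below $1/2$. Thus the lower barrier is not reached after $t_0$, and for both paths
\[\overline X_1=M,\qquad Y_1=1+X_1-M,\qquad U_1=U_{t_0}+Y_{t_0}+M-X_{t_0}-1.\]
So $F$ changes by more than $2\ep$.

We claim that on $E_I$ the cell $I$ is the unique longest 6-spiked cell of $\widetilde X^I$, which provides the disjoint sets $B_I$. By construction $I$ is 6-spiked. The supremum over a 6-spiked cell is strictly larger than the supremum over the rest of $[t_0,1]$, so any two such cells are nested. Suppose that $I'\supset I$ has length $h_l$ with $l<k$ and is 6-spiked for $\widetilde X^I$. Planting does not change $d_{I'}$ and $\Delta_{I'}$, and it raises the supremum over $I'$ by at most $36z_k\leq z_l$. So $I'$ was 2-spiked for $X$, which is impossible on~$A$.

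\emph{Step 4: conclusion.} If $\p_0(G^c)>\delta$, then $\p(G^c)\geq c$ and we are done. Otherwise~\eqref{eq:robust} applies to $B=G\cap A$, and Lemma~\ref{lem:plant} gives
\[\p(G^c)\geq\kappa\Bigl(\sum_{k=1}^\Lambda\e[Z_k;G\cap A]-2n\Bigr)\geq\kappa\bigl(c_3\p(A(t_0,\eta))\Lambda m-2n\bigr).\]
For large $C_2$ this is at least $c\Lambda m^{-1-1/\a}$. By~\eqref{eq:m} the latter is of order $1\wedge\Lambda^{2+1/\a}n^{-1-1/\a}$, which completes the proof.
\end{proof}

\end{document}
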